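\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dint}{\mathrm{d}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

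\begin{document}

\title{\bfseries A Short Proof of the $L_p$-Floating Area Inequality\\ on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof that geodesic balls are the only maximizers of the $L_p$-floating area among convex bodies of given volume in $\S^d$, for all $p\geq 1$ and $d\geq 2$. Besau and Werner obtained this for $d\geq 3$ under smoothness and containment conditions, and conjectured the general statement.

The case $p=1$ follows from the Euclidean Blaschke--Santal\'o inequality by one application of H\"older's inequality. The case $p>1$ also requires the dual isoperimetric inequality, which was previously taken from the theory of curvature flows. We deduce it from the same H\"older estimate by cutting a small piece off an extremal body. An explicit stability bound comes as a by-product.
\end{abstract}

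\tableofcontents

\section{Introduction and main results}

Among convex bodies of given volume in $\R^d$, ellipsoids have the largest affine surface area. This is the \emph{affine isoperimetric inequality}, which Lutwak \cite{Lutwak} extended to the $L_p$-affine surface areas. These inequalities follow, by H\"older's inequality, from the \emph{Blaschke--Santal\'o inequality}: if a convex body $Q\subset\R^d$ has its centroid at the origin, then
\begin{equation}\label{eqn:BS}
    |Q|\,|Q^\circ|\leq (\omega_{d-1}/d)^2,
\end{equation}
see \cite[Sec.~10.5]{Schneider}. Here $|\cdot|$ is Lebesgue measure, $Q^\circ$ is the polar body, and $\omega_k$ is the total measure of the unit sphere $\S^k$.

\subsection{Isoperimetric inequalities for the $L_p$-floating area}

Throughout, $d\geq2$, and a \emph{convex body} $K\subset\S^d$ is a compact, geodesically convex subset of an open hemisphere with non-empty interior. We write $\vol(K)$ for its volume, $P(K)$ for its perimeter, $H(K,\cdot)$ for its generalized spherical Gauss--Kronecker curvature, and
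\begin{equation*}
    K^*=\{\by\in\S^d:\bx\cdot\by\geq 0\text{ for all }\bx\in K\}
\end{equation*}
for its dual body. The geodesic ball with center $\bo$ and radius $\alpha$ is $C_\bo(\alpha)$. A ball of the same volume as $K$ is denoted by $C_K$, and its radius by $\alpha_K\in(0,\frac\pi2)$.

Besau \& Werner \cite{BW} defined the \emph{$L_p$-floating area}
\begin{equation*}
    \Omega_p(K)=\int_{\bd K}H(K,\bx)^{\frac{p}{d+p}}\,\dint\bx,
\end{equation*}
where integration is with respect to $(d-1)$-dimensional Hausdorff measure. The case $p=1$ is their spherical counterpart of affine surface area \cite{BW16}. Their main theorem \cite[Thm.~1.1]{BW} states that $\Omega_p(K)\leq\Omega_p(C_K)$ for $p\geq1$, with equality only for balls, provided that $d\geq3$, that $K$ is of class $\cC^2_+$, and that
\begin{equation}\label{eqn:containment}
    K\subset C_\bo\big(\arctan\sqrt{d(d-2)}\big)\qquad\text{or}\qquad K\supset C_\bo\big(\arctan\sqrt d\big).
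\end{equation}
Here $\bo$ is the \emph{GHS-center} of $K$, see Lemma \ref{lem:center}. They conjectured that none of these assumptions is needed. For $d=2$ and $p=1$, the inequality was proved for smooth symmetric bodies by Basit, Hoehner, L\'angi \& Ledford \cite[Thm.~3.8]{BHLL}.

We give a simpler proof of the theorem of Besau \& Werner. It uses none of the three assumptions, and so it also confirms their conjecture.

\begin{theorem}[$L_p$-Floating Area Inequality]\label{thm:main}
    Let $d\geq 2$ and let $K\subset\S^d$ be a convex body. Then
    \begin{equation*}
        \Omega_p(K)\leq\Omega_p(C_K)\qquad\text{for every $p\geq1$},
    \end{equation*}
    and equality holds precisely when $K$ is a geodesic ball.
\end{theorem}

The proof keeps track of the deficit. This gives the following extension of \cite[Thm.~1.2]{BW}, which treats $p=1$ and $d\geq3$ under the first condition in \eqref{eqn:containment}.

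\begin{theorem}[Stability]\label{thm:stability}
    Let $d\geq2$, $p\geq 1$, and let $K\subset\S^d$ be a convex body with GHS-center $\bo$. Set $\Delta(K)=\vol(K\triangle C_\bo(\alpha_K))$. Then
    \begin{equation*}
        \Omega_p(K)\leq\left(1-\frac{d^2-1}{4(d+p)}\,\frac{\Delta(K)^2}{\omega_{d-1}^2(\sin\alpha_K)^d}\right)\Omega_p(C_K).
    \end{equation*}
\end{theorem}

\subsection{The method and its relation to earlier work}

For $p=1$ we apply \eqref{eqn:BS} in the gnomonic chart at the GHS-center. This idea is due to Gao, Hug \& Schneider \cite{GHS}, and it is combined with H\"older's inequality already in \cite{BW}. There the integrand is split into two factors, and each resulting integral is compared with $\vol(K)$ by Jensen's inequality. One of the auxiliary functions is concave on only part of its domain, which leads to the first condition in \eqref{eqn:containment}. The second condition comes from a separate duality argument. We split the integrand into three factors instead. Two of them give exactly the volume product in \eqref{eqn:BS}. The third gives the integral over $K$ of a decreasing function of the distance to $\bo$, which is plainly largest for a ball.

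\smallskip
As in \cite{BW}, we reach $p>1$ by interpolating between $p=1$ and the \emph{dual isoperimetric inequality}
\begin{equation}\label{eqn:dII}
    P(K^*)\leq P(C_K^*).
\end{equation}
This inequality cannot be avoided, since for smooth bodies it is the limit $p\to\infty$ of Theorem \ref{thm:main}. In \cite{BW} it is derived from the quermassintegral inequalities of C.~Chen, Guan, Li \& Scheuer \cite{CGLS} and M.~Chen \& Sun \cite{CS}, which rest on the long-time existence and convergence of curvature flows; see also Guan \& Li \cite{GL}. Luo, Wei \& Zhou \cite{LWZ} recently obtained the whole family of spherical quermassintegral inequalities, again by a flow.

We prove \eqref{eqn:dII} directly. If it fails, then we take a body $K$ for which it fails the most. Cutting small pieces off $K$ gives a lower bound for the curvature of $K^*$, and this bound contradicts the H\"older estimate. Playing a curvature bound for an extremal set against an integral estimate is a strategy of Almgren \cite{Almgren} and Kleiner \cite{Kleiner}. Its closest earlier use is by Wei \& Zhang \cite{WZ}, who prove the hyperbolic quermassintegral inequalities through one-sided variations of an extremal convex body and a fine analysis of its curvature measures. Here it is enough to work at a single point where $\bd K^*$ is twice differentiable, and to test with a touching ellipsoid, as one does for viscosity solutions.

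\smallskip
Apart from \eqref{eqn:BS}, we quote only textbook facts: Crofton's formula, Alexandrov's theorem on second derivatives, the area formula and Blaschke's selection theorem. No result of \cite{BW} is used.

\medskip\noindent
\textbf{Organization of the paper.} Section \ref{sec:prelim} collects background. Section \ref{sec:floating} contains the H\"older estimate, which settles $p=1$. In Section \ref{sec:dual} we prove \eqref{eqn:dII}, and in Section \ref{sec:Lp} we deduce Theorems \ref{thm:main} and \ref{thm:stability}.

\section{Curvature and centers of spherical convex bodies}\label{sec:prelim}

Everything in this section is known. The dual $K^*$ of a convex body is a convex body, $K^{**}=K$, and $\bx\in\interior K$ if and only if $\bx\cdot\by>0$ for all $\by\in K^*$. Volume, perimeter and duality are continuous on convex bodies in the Hausdorff metric. If $\gamma$ is a uniformly distributed random great circle, then \emph{Crofton's formula} \cite[Sec.~6.5]{SW} reads
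\begin{equation}\label{eqn:crofton}
    P(K)=\omega_{d-1}\,\PP(\gamma\cap K\neq\emptyset).
\end{equation}
A ball $C$ of radius $\alpha$ has perimeter $\omega_{d-1}(\sin\alpha)^{d-1}$ and principal curvatures $\cot\alpha$, and $C^*$ is a ball of radius $\frac\pi2-\alpha$. Hence
\begin{equation}\label{eqn:ball}
    P(C^*)=\omega_{d-1}(\cos\alpha)^{d-1}
    \qquad\text{and}\qquad
    \Omega_p(C)=(\tan\alpha)^{\frac{d(d-1)}{d+p}}P(C^*).
\end{equation}

The \emph{gnomonic chart} $g_\be(\bx)=\bx/(\bx\cdot\be)-\be$ maps the open hemisphere around $\be\in\S^d$ onto $\be^\bot\cong\R^d$. It takes great circles to lines, has Jacobian $(\bx\cdot\be)^{-d-1}$, and preserves the principal curvatures of a hypersurface at the point $\be$.

By Alexandrov's theorem, almost every $\bx\in\bd K$ is a \emph{normal point}, see \cite[Secs.~1.5 and 2.6]{Schneider}. This means that in suitable orthonormal coordinates $(\bz,t)\in\R^{d-1}\times\R$ of the chart $g_\bx$, the body is given near the origin by $t\geq f(\bz)$, where
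\begin{equation}\label{eqn:normal}
    f(\bz)=\tfrac12\sum_{i=1}^{d-1}k_iz_i^2+o(\|\bz\|^2).
\end{equation}
The $k_i\geq0$ are the principal curvatures, and $H(K,\bx)=k_1\cdots k_{d-1}$. A normal point has a unique inner unit normal $\bx^*\in\bd K^*$, which is the only point of $K^*$ orthogonal to $\bx$. The Gauss map $\bx\mapsto\bx^*$ is differentiable at normal points, relative to its domain, with Jacobian $H(K,\bx)$. In the same way, $\by^*\in\bd K$ is defined for almost every $\by\in\bd K^*$. For every Borel function $\psi\geq0$ on $K\times K^*$,
\begin{equation}\label{eqn:gauss}
    \int_{\bd K}\psi(\bx,\bx^*)\,H(K,\bx)\,\dint\bx\leq\int_{\bd K^*}\psi(\by^*,\by)\,\dint\by.
\end{equation}
For $K$ of class $\cC^2_+$ this is the substitution $\by=\bx^*$. In general one restricts to the set of normal points with $H>0$, compare \cite[Sec.~2]{Hug}. The Gauss map is injective on this set, because two points with a common normal span a segment in $\bd K$. Being differentiable, it is Lipschitz on each of countably many pieces of the set, and so the area formula gives \eqref{eqn:gauss}.

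\begin{lemma}[Gao, Hug \& Schneider \cite{GHS}]\label{lem:center}
    Every convex body $K\subset\S^d$ has a point $\bo\in\interior K\cap\interior K^*$ such that $g_\bo(K)$ has its centroid at the origin. For this point,
    \begin{equation}\label{eqn:product}
        \int_K(\bx\cdot\bo)^{-d-1}\,\dint\bx\ \int_{K^*}(\by\cdot\bo)^{-d-1}\,\dint\by\leq(\omega_{d-1}/d)^2.
    \end{equation}
\end{lemma}
\begin{proof}
    The function $F(\be)=\int_K(\bx\cdot\be)^{-d-1}\,\dint\bx=|g_\be(\interior K)|$ is lower semi-continuous on $K^*$ and smooth on $\interior K^*$. It is infinite on $\bd K^*$, where the open convex set $g_\be(\interior K)$ is unbounded. So it attains its minimum at some $\bo\in\interior K^*$. Differentiating in a direction $\bv\perp\bo$ gives
    \begin{equation*}
        0=\int_K(\bx\cdot\bv)(\bx\cdot\bo)^{-d-2}\,\dint\bx=\int_{g_\bo(K)}\bz\cdot\bv\,\dint\bz.
    \end{equation*}
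    Thus the centroid of $g_\bo(K)$ is the origin, and in particular $\bo\in\interior K$. From $\bx\cdot\by=(\bx\cdot\bo)(\by\cdot\bo)(1+g_\bo(\bx)\cdot g_\bo(\by))$ we get $g_\bo(K^*)=-g_\bo(K)^\circ$. Hence \eqref{eqn:product} is \eqref{eqn:BS}.
\end{proof}

The point $\bo$ is called the GHS-center of $K$. It is unique, but we will not need this.

\section{The isoperimetric inequality for the floating area}\label{sec:floating}

Let $K$ be a convex body with GHS-center $\bo$, and put $\alpha=\alpha_K$ and $C=C_\bo(\alpha)$. We measure the deviation of $K$ from $C$ by
\begin{equation}\label{eqn:delta}
    \delta(K):=\frac{d+1}{\omega_{d-1}(\sin\alpha)^d\cos\alpha}\int_{K\triangle C}\left|(\bx\cdot\bo)^2-(\cos\alpha)^2\right|\dint\bx.
\end{equation}
This number is positive unless $K=C$.

\begin{theorem}[Floating Area Inequality]\label{thm:floating}
    For every convex body $K\subset\S^d$ we have $\delta(K)<1$ and
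    \begin{equation*}
        \max\{\Omega_1(K),\,\Omega_{d^2}(K^*)\}\leq(1-\delta(K))^{\frac{d-1}{d+1}}\,\Omega_1(C_K).
    \end{equation*}
\end{theorem}
\begin{proof}
    Consider the positive functions $a=\bx\cdot\bo$ and $b=\by\cdot\bo$ on $K\times K^*$. We evaluate them on $\bd K$ with $\by=\bx^*$, and on $\bd K^*$ with $\bx=\by^*$. On the sphere, $\nabla a=\bo-a\bx$, $\|\nabla a\|^2=1-a^2$ and $\Div\nabla a=-d\,a$. Since $b=\nabla a\cdot\bx^*$ on $\bd K$, the divergence theorem for the fields $a^{-d}\nabla a$ and $a\nabla a$ gives
    \begin{equation*}
        I_1:=\int_{\bd K}a^{-d}b=d\int_Ka^{-d-1}
        \qquad\text{and}\qquad
        I(K):=\int_{\bd K}ab=\int_K\big((d+1)a^2-1\big).
    \end{equation*}
    The first identity, applied to $K^*$, gives $I_2:=\int_{\bd K^*}ab^{-d}=d\int_{K^*}b^{-d-1}$. So $I_1I_2\leq\omega_{d-1}^2$ by \eqref{eqn:product}.

    Now factor $H=H(K,\cdot)$ as
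    \begin{equation*}
        H=(a^{-d}b)\,(Hab^{-d})\,(ab)^{d-1}.
    \end{equation*}
    H\"older's inequality, followed by \eqref{eqn:gauss} for the middle factor, yields
    \begin{equation}\label{eqn:holder}
        \Omega_1(K)^{d+1}\leq I_1\,I_2\,I(K)^{d-1}\leq\omega_{d-1}^2\,I(K)^{d-1}.
    \end{equation}
    With $H_*=H(K^*,\cdot)$ we have $\Omega_{d^2}(K^*)=\int_{\bd K^*}H_*^{d/(d+1)}$ and
    \begin{equation*}
        H_*^d=(H_*a^{-d}b)\,(ab^{-d})\,(H_*ab)^{d-1}.
    \end{equation*}
    So H\"older's inequality and \eqref{eqn:gauss} for $K^*$ show that \eqref{eqn:holder} also holds with $\Omega_{d^2}(K^*)$ on the left.

    For the ball, $I(C)=\omega_{d-1}(\sin\alpha)^d\cos\alpha$, and so $\omega_{d-1}^2I(C)^{d-1}=\Omega_1(C)^{d+1}$ by \eqref{eqn:ball}. Finally, $K$ and $C$ have the same volume, $a\geq\cos\alpha$ on $C\setminus K$, and $0<a<\cos\alpha$ on $K\setminus C$. Therefore
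    \begin{equation*}
        I(C)-I(K)=(d+1)\int_{K\triangle C}\left|a^2-(\cos\alpha)^2\right|=\delta(K)\,I(C).
    \end{equation*}
    Thus $0<I(K)=(1-\delta(K))I(C)$, and we insert this into \eqref{eqn:holder}.
\end{proof}

\begin{remark}[The two terms in the maximum]
    The two quantities on the left are in fact equal, by the duality formula in \cite[Sec.~6]{BW}. Bounding both lets us do without that formula.
\end{remark}

\section{The dual isoperimetric inequality on the sphere}\label{sec:dual}

In this section $n=d-1$. Cutting a piece off $K$ lowers the volume of $K$ and raises the perimeter of $K^*$. The next lemma compares the two changes.

\begin{lemma}[Cutting Lemma]\label{lem:cut}
    Let $K\subset\S^d$ be a convex body, let $\by_0$ be a normal point of $K^*$ with principal curvatures $k_1,\dotsc,k_n$, and let $r_i>k_i$ for all $i$. Then there are convex bodies $K_\varepsilon\subsetneq K$, for small $\varepsilon>0$, such that $\vol(K_\varepsilon)\to\vol(K)$ and
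    \begin{equation*}
        \liminf_{\varepsilon\to0^+}\frac{P(K_\varepsilon^*)-P(K^*)}{\vol(K)-\vol(K_\varepsilon)}\geq\frac{r_1+\dotsb+r_n}{r_1\cdots r_n}.
    \end{equation*}
\end{lemma}
\begin{proof}
    In the coordinates \eqref{eqn:normal} for $K^*$ at $\by_0$, consider the strictly convex quadratic function
    \begin{equation*}
        \phi(\bz,t)=\tfrac12\sum_{i=1}^n r_iz_i^2+Mt^2-t.
    \end{equation*}
    We regard $\phi$ as a function on the open hemisphere around $\by_0$, and the ellipsoids $B_s=\{\phi\leq s\}$, $s\geq0$, as spherical convex bodies. On $B_0$ we have $\frac12\sum r_iz_i^2\leq t\leq1/M$. So by \eqref{eqn:normal} we can fix $M>0$ so large that
    \begin{equation}\label{eqn:touch}
        B_0\setminus\{\by_0\}\subset\interior K^*.
    \end{equation}
    For $\phi(\by)\geq0$, let $\bn(\by)\in\S^d$ be the inner unit normal of $B_{\phi(\by)}$ at $\by$. Let $\sigma_1(\by)$ and $\sigma_n(\by)$ be the sum and the product of the spherical principal curvatures of $B_{\phi(\by)}$ at $\by$. These two functions are continuous and positive, and $\Div\bn=-\sigma_1$. At $\by_0$ the principal curvatures are $r_1,\dotsc,r_n$. Define
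    \begin{equation*}
        K_\varepsilon=K\cap B_\varepsilon^*
        \qquad\text{and}\qquad
        A_\varepsilon=\{\by:0<\phi(\by)<\varepsilon,\ \bn(\by)\in\interior K\}.
    \end{equation*}

    The open sets $A_\varepsilon$ shrink to $\by_0$ as $\varepsilon\to0^+$. Indeed, any limit $\by$ of points of these sets has $\phi(\by)=0$ and $\bn(\by)\in K$. Since $\by\cdot\bn(\by)=0$, we get $\by\notin\interior K^*$, and so $\by=\by_0$ by \eqref{eqn:touch}. Moreover, $B_\varepsilon$ is a neighborhood of $\by_0\in\bd K^*$, so $B_\varepsilon\not\subset K^*$ and $K_\varepsilon\neq K$. The lemma therefore follows from the continuity of $\sigma_1$ and $\sigma_n$ at $\by_0$, once we show that
    \begin{equation}\label{eqn:two}
        \vol(K)-\vol(K_\varepsilon)=\int_{A_\varepsilon}\sigma_n
        \qquad\text{and}\qquad
        P(K_\varepsilon^*)-P(K^*)\geq\int_{A_\varepsilon}\sigma_1.
    \end{equation}

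    \emph{The volume.} Let $\bx\in\interior K$. Then $\by\mapsto\bx\cdot\by$ is positive on $B_0\subset K^*$. Hence $\bx\notin B_\varepsilon^*$ if and only if $\phi$ has a minimum on $\bx^\bot$ with value in $(0,\varepsilon)$. By strict convexity, the minimizer is the only point $\by$ at which $\bx^\bot$ is tangent to a level set of $\phi$, that is, the only point with $\bn(\by)=\bx$. So $\bn$ maps $A_\varepsilon$ bijectively onto $(\interior K)\setminus K_\varepsilon$.

    To find the Jacobian, put $T=\{\by,\bn(\by)\}^\bot$. The differential $\dint\bn:T\oplus\R\bn\to T\oplus\R\by$ maps $T$ to itself as minus the shape operator. Differentiating $\bn\cdot\by=0$ gives $\dint\bn(\bn)\cdot\by=-1$. Thus $\dint\bn$ is block triangular with $|\det\dint\bn|=\sigma_n$, which proves the first part of \eqref{eqn:two}. In particular $\vol(K_\varepsilon)\to\vol(K)$, and $K_\varepsilon$ is a convex body for small $\varepsilon$.

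    \emph{The perimeter.} Almost every great circle $\gamma$ appears as a line in the chart, and so has a unique point $m(\gamma)$ at which $\phi$ is minimal. Suppose that $\by=m(\gamma)\in A_\varepsilon$. Then $\gamma$ meets $B_\varepsilon\subset K_\varepsilon^*$. But $\gamma$ misses $K^*$, because $\gamma\subset\bn(\by)^\bot$ and $\bn(\by)\in\interior K$. Since $K^*\subset K_\varepsilon^*$, Crofton's formula \eqref{eqn:crofton} gives
    \begin{equation*}
        P(K_\varepsilon^*)-P(K^*)\geq\omega_{d-1}\,\PP(m(\gamma)\in A_\varepsilon).
    \end{equation*}
    We compute this probability by a standard averaging argument. Let $\eta$ be a smooth function with compact support in $A_\varepsilon$, and parametrize $\gamma$ by arc length. On the support of $\eta$, the product $\dot\gamma\cdot\bn$ is positive before $m(\gamma)$ and negative after it. Hence
    \begin{equation*}
        2\eta(m(\gamma))=\int_\gamma\sgn(\dot\gamma\cdot\bn)\,\dot\gamma\cdot\nabla\eta.
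    \end{equation*}
    By rotation invariance, a random unit tangent vector of $\gamma$ is uniformly distributed in the unit tangent bundle of $\S^d$. Also $\int_{\S^d\cap\by^\bot}\sgn(\bv\cdot\bn)\,\bv\,\dint\bv=(\omega_d/\pi)\,\bn$, since $\int_{\S^{d-1}}|v_1|\,\dint\bv=\omega_d/\pi$. Taking expectations and integrating by parts, we obtain
    \begin{equation*}
        \omega_{d-1}\,\EE\,\eta(m(\gamma))
        =\frac{\pi}{\omega_d}\int_{A_\varepsilon}\int_{\S^d\cap\by^\bot}\sgn(\bv\cdot\bn)\,\bv\cdot\nabla\eta\,\dint\bv\,\dint\by
        =\int_{A_\varepsilon}\bn\cdot\nabla\eta
        =\int_{A_\varepsilon}\eta\,\sigma_1.
    \end{equation*}
    Letting $\eta$ increase to the indicator function of $A_\varepsilon$ proves the second part of \eqref{eqn:two}.
\end{proof}

\begin{theorem}[Dual Isoperimetric Inequality]\label{thm:dual}
    Every convex body $K\subset\S^d$ satisfies $P(K^*)\leq P(C_K^*)$.
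\end{theorem}
\begin{proof}
    For $d=2$, the great circle $\bx^\bot$ misses $K^*$ exactly when $\bx$ or $-\bx$ lies in $\interior K$. So \eqref{eqn:crofton} gives $P(K^*)=2\pi-\vol(K)=P(C_K^*)$.

    Now let $d\geq3$, and suppose that
    \begin{equation*}
        D(K):=P(K^*)-P(C_K^*)=P(K^*)-\omega_{d-1}(\cos\alpha_K)^n
    \end{equation*}
    is positive for some convex body $K_0$. By \eqref{eqn:crofton} we always have $P(K^*)\leq\omega_{d-1}$. So the convex bodies $K\subset K_0$ with $D(K)\geq D(K_0)$ have volume bounded away from zero. By Blaschke's selection theorem and continuity, $D$ attains a positive maximum among the convex bodies contained in $K_0$. Let $K$ be a maximizer and put $\alpha=\alpha_K$.

    As a function of $\vol(K)$, the quantity $P(C_K^*)$ has derivative
    \begin{equation*}
        \frac{-n\,\omega_{d-1}(\cos\alpha)^{n-1}\sin\alpha}{\omega_{d-1}(\sin\alpha)^n}=-n(\cot\alpha)^{n-1}.
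    \end{equation*}
    Apply Lemma \ref{lem:cut} at any normal point $\by_0$ of $K^*$. The inequality of arithmetic and geometric means and $D(K_\varepsilon)\leq D(K)$ give
    \begin{equation*}
        n\,(r_1\cdots r_n)^{-\frac{n-1}{n}}\leq\frac{r_1+\dotsb+r_n}{r_1\cdots r_n}\leq n(\cot\alpha)^{n-1}.
    \end{equation*}
    Since $n\geq2$, this means that $r_1\cdots r_n\geq(\tan\alpha)^n$. Letting $r_i\to k_i$, we find that $H(K^*,\cdot)\geq(\tan\alpha)^n$ almost everywhere. Hence, by Theorem \ref{thm:floating} and \eqref{eqn:ball},
    \begin{equation*}
        (\tan\alpha)^{\frac{dn}{d+1}}P(K^*)\leq\Omega_{d^2}(K^*)\leq\Omega_1(C_K)=(\tan\alpha)^{\frac{dn}{d+1}}P(C_K^*).
    \end{equation*}
    This contradicts $D(K)>0$.
\end{proof}

\section{The $L_p$-floating area inequality and its stability}\label{sec:Lp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    By \eqref{eqn:gauss} with $\psi=1$ and Theorem \ref{thm:dual}, we have $\int_{\bd K}H\leq P(K^*)\leq P(C_K^*)$. So H\"older's inequality, Theorem \ref{thm:floating} and \eqref{eqn:ball} give, for $p\geq1$,
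    \begin{equation}\label{eqn:final}
        \Omega_p(K)\leq\Omega_1(K)^{\frac{d+1}{d+p}}\left(\int_{\bd K}H\right)^{\frac{p-1}{d+p}}
        \leq(1-\delta(K))^{\frac{d-1}{d+p}}\,\Omega_p(C_K).
    \end{equation}
    If $K$ is not a geodesic ball, then $\delta(K)>0$ and so $\Omega_p(K)<\Omega_p(C_K)$. For a ball, equality is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
    Put $\alpha=\alpha_K$, $C=C_\bo(\alpha)$ and $a=\bx\cdot\bo$. The image of the spherical volume under $a$ has density $\omega_{d-1}(1-a^2)^{\frac{d-2}{2}}\leq\omega_{d-1}$. So the zone $\{|a-\cos\alpha|\leq t\}$ has volume at most $2\omega_{d-1}t$. Since $a>0$ on $K\triangle C$,
    \begin{align*}
        \frac{1}{\cos\alpha}\int_{K\triangle C}\left|a^2-(\cos\alpha)^2\right|
        &\geq\int_{K\triangle C}|a-\cos\alpha|\\
        &\geq\int_0^\infty\max\{\Delta(K)-2\omega_{d-1}t,\,0\}\,\dint t=\frac{\Delta(K)^2}{4\omega_{d-1}}.
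    \end{align*}
    By \eqref{eqn:delta}, this shows that
    \begin{equation*}
        \delta(K)\geq\frac{(d+1)\,\Delta(K)^2}{4\omega_{d-1}^2(\sin\alpha)^d}.
    \end{equation*}
    The claim follows from \eqref{eqn:final}, because $(1-\delta)^\theta\leq1-\theta\delta$ for $\delta,\theta\in[0,1]$.
\end{proof}

\end{document}
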